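\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\ohne}{\smallsetminus}

\begin{document}

\title{An elementary proof of $\h$-descent for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10 (primary), 14F20, 13A18 (secondary)}
\keywords{differential forms, $\h$-topology, descent, valuation rings}

\begin{abstract}
Huber and J\"order showed that an $\h$-differential form in characteristic
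zero amounts to a compatible family of forms on smooth varieties. We give a
short proof from textbook commutative algebra. It uses no resolution of
singularities, no alterations and no normal form for $\h$-covers.
\end{abstract}
\maketitle

\section*{Introduction}

This note gives a simple proof of the theorem on which the theory of
$\h$-differential forms is built.

K\"ahler differentials on a singular variety have torsion and other defects.
Huber and J\"order \cite{HJ14} repair these by passing to the sheafification
$\Omega^p_\h$ in Voevodsky's $\h$-topology. Their main theorem computes this
sheaf and compares it with the sheafification in Geisser's $\eh$-topology. The
following statement comprises Theorem~1 and Theorem~3.6 of their paper.

\begin{introthm}[Section \ref{sec_h}]\label{thm1}
For every separated scheme $X$ of finite type over a field of characteristic
zero and every $p\geq0$, the natural maps
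\[
\Omega^p_\eh(X)\longrightarrow\Omega^p_\h(X)\longrightarrow
\varprojlim_{\substack{Y\to X\\ Y\text{ smooth}}}\Omega^p(Y)
\]
are isomorphisms. If $X$ is smooth, all three groups equal $\Omega^p(X)$.
\end{introthm}

An element of the limit is a \emph{compatible family}: a form
$\alpha_f\in\Omega^p(Y)$ for each morphism $f:Y\to X$ with smooth source, such
that $\phi^*\alpha_f=\alpha_{f\circ\phi}$ for all morphisms $\phi:Y'\to Y$ of
smooth varieties.

We know of three earlier approaches.
\begin{itemize}
\item Huber and J\"order start from Geisser's comparison theorem for the
$\eh$-topology (\cite{Gei06} Theorem 4.7), which depends on strong resolution
of singularities and on the Hodge cohomology of blow-ups. They add descent
along ramified Galois covers. The pieces are joined by Voevodsky's normal form
for $\h$-covers (\cite{Voe96} Theorem 3.1.9), a consequence of
Raynaud--Gruson flattening.
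\item Lee verifies the sheaf axiom on the $\h$-site of smooth complex varieties
(\cite{Lee09} Proposition 4.2), a category which lacks fibre products. He
reaches singular schemes by resolution of singularities.
\item Huber, Kebekus and Kelly (\cite{HKK17}, \cite{HK18}) treat the
$\eh$-topology over perfect fields. They rely on flattening and on a theorem of
Gabber and Ramero about differentials of valuation rings. The description by
compatible families in \cite{HKK17} still assumes resolution.
\end{itemize}

We use none of these tools. Let $\omega$ be an $\h$-differential on a smooth
variety. Galois theory shows that $\omega$ agrees with a K\"ahler form $\alpha$
on a dense open set. The form $\alpha$ has no poles, because in characteristic
zero ramification cannot remove the pole of $dx/x$. Finally $\omega=\alpha$,
because pull-back of $\h$-differentials along any surjective morphism is
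injective. No descent data occur, and we never need to know what an $\h$-cover
looks like. The only other ingredient is the following.

\begin{introthm}[Section \ref{sec_eh}]\label{thm2}
Every separated scheme of finite type over a field of characteristic zero has
an $\eh$-cover by a smooth variety.
\end{introthm}

This is a well-known consequence of Hironaka's theorem, but it is far easier,
and we prove it directly. By compactness it is a question about strictly
henselian valuation rings. For these, local uniformization comes down to taking
the mean of the conjugates of an algebraic element.

Many of the ideas have earlier sources. The plan of descending a form
generically and then checking codimension one is Lee's. Lemma \ref{lem_dom} is
a case of a result of Voevodsky, and the formal passage from smooth to singular
schemes is the comparison lemma of \cite{SGA4} III.4.1, as in \cite{HJ14}
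Corollary 3.9. We include the proofs. Proposition \ref{prop_val} is a weak form
of Zariski's uniformization theorem \cite{Zar40}. Its reduction to an immediate
extension of a monomial valuation follows Popescu (\cite{Pop21} Proposition 27
and Theorem 2). The treatment of a transcendental element goes back to
Kaplansky \cite{Kap42}, and the use of the mean to Ax \cite{Ax70}. Popescu
deals with general valuation rings, by means of ultrapowers and N\'eron
desingularization; the strictly henselian case needs neither. What we
contribute is the short route through these ideas.

\subsection*{Outline of the paper}
Section \ref{sec_not} lists the standard facts that we quote. Section
\ref{sec_eh} proves Theorem \ref{thm2}, and Section \ref{sec_h} proves Theorem
\ref{thm1}. A reader who grants resolution of singularities may skip Section
\ref{sec_eh} and all valuation theory. The later results of \cite{HJ14}, on klt
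spaces and on higher cohomology, have further inputs and are not treated here.

\section{Setting and Notation}\label{sec_not}

Throughout, $k$ has characteristic zero and $\Sch$ is the category of separated
$k$-schemes of finite type. Smoothness and differentials are relative to $k$
unless another base is named. Smooth varieties may be disconnected. The
presheaf $X\mapsto\Gamma(X,\Omega^p_X)$ is called $\Omega^p$.

A surjective morphism $f:Y\to X$ is a \emph{topological epimorphism} if every
subset of $X$ with closed preimage is closed. The \emph{$\h$-topology} is
generated by the finite families $\{U_i\to X\}$ for which $\coprod U_i\to X$ is
a topological epimorphism after every base change. The coarser
\emph{$\eh$-topology} is generated by \'etale covers and by the \emph{abstract
blow-ups} $\{X'\to X,\ Z\to X\}$, where $Z\subset X$ is closed and $X'\to X$ is
proper and an isomorphism over $X\ohne Z$.

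The letter $t$ stands for either topology. We call a morphism a
\emph{$t$-cover} if it generates a covering sieve, and we replace finite
families by their disjoint unions. Thus a morphism through which a $t$-cover
factors is a $t$-cover, and every $t$-cover is a topological epimorphism. By
the construction of the sheafification $\Omega^p_t$, each of its sections comes
from a K\"ahler form on some $t$-cover, and a K\"ahler form with image zero in
$\Omega^p_t$ vanishes on some $t$-cover.

Section \ref{sec_eh} uses three facts about valuation rings.
\begin{enumerate}
\item[(V1)] The henselization and the strict henselization of a valuation ring
are valuation rings (\cite{Stacks} Tag 0ASK).
\item[(V2)] If $F$ is the fraction field of a henselian valuation ring, then
the valuation extends uniquely to $\bar F$. Hence conjugate elements of
$\bar F$ have the same value (\cite{EP05} Theorem 4.1.3).
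\item[(V3)] Every local subring of a field $K$ is dominated by a valuation ring
of $K$. For a subring $A\subset K$, the set of valuation rings $V$ of $K$
containing $A$ is quasi-compact. Here the basic open sets are
$\{V\mid V\supset A'\}$, for $A'\subset K$ a finitely generated $A$-algebra
(\cite{Mat86} Theorems 10.2 and 10.5).
\end{enumerate}

\section{Smooth covers in the $\eh$-topology}\label{sec_eh}

We first solve the problem at a single valuation and then apply (V3).

\begin{defn}
A $k$-algebra $R$ is \emph{ind-smooth} if every homomorphism from a finitely
generated $k$-algebra to $R$ factors through a smooth $k$-algebra.
\end{defn}

Equivalently, $R$ is a filtered colimit of smooth $k$-algebras (\cite{Stacks}
Tag 07C3). The property passes to filtered colimits and to smooth $R$-algebras,
hence to localizations and henselizations. It holds for fields, by generic
smoothness. It holds for $R$ if every finite subset of $R$ lies in an
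ind-smooth subalgebra.

The next lemma is classical (\cite{Zar40}, \cite{Ell79}). The termination
argument is modelled on \cite{Gow05}.

\begin{lemma}\label{lem_monoid}
Let $\Gamma$ be a totally ordered abelian group. Every finite subset of
$\Gamma_{\geq0}$ lies in a monoid generated by finitely many $\Z$-linearly
independent positive elements.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_r>0$ of the group generated by the subset. If
$e_i>e_j$, replacing $e_i$ by $e_i-e_j$ gives a positive basis which generates
a larger monoid. So it suffices to bring one element
$\gamma=\sum n_ie_i\geq0$ into the monoid by such moves.

Suppose that the least coefficient $m$ is negative. Then the greatest
coefficient $M$ is positive. Apply the move to two basis elements with
coefficients $m$ and $M$. One of these two coefficients is replaced by $m+M$,
which lies strictly between them, and no other coefficient changes. So either
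$M-m$ drops, or it stays the same and fewer coefficients equal $m$ or $M$.
Hence the process stops.
\end{proof}

\begin{prop}\label{prop_val}
A strictly henselian valuation ring $V\supset k$ is ind-smooth.
\end{prop}

\begin{proof}
Let $K$ be the fraction field, $v$ the valuation and $\Gamma$ the value group.
We extend $v$ to $\bar K$.

\emph{Step 1: monomials.} Let $\kappa\supset k$ be a maximal subfield of $V$.
By Hensel's lemma, $\kappa$ maps onto the residue field, which is algebraically
closed, and $V^\times$ is divisible. Therefore $v:K^\times\to\Gamma$ has a
homomorphic section $\gamma\mapsto x^\gamma$. The value of a finite sum
$\sum c_\gamma x^\gamma$ with $c_\gamma\in\kappa$ is the least $\gamma$ with
$c_\gamma\neq0$. So the group ring $\kappa[\Gamma]$ embeds in $K$, and if $F_0$
is its fraction field, then $V\cap F_0$ is a localization of
$\kappa[\Gamma_{\geq0}]$. By Lemma \ref{lem_monoid}, every finite subset of
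$\kappa[\Gamma_{\geq0}]$ lies in a polynomial ring over $\kappa$. Hence
$V\cap F_0$ is ind-smooth.

By Zorn's lemma there is a maximal field $F_0\subset F\subset K$ for which
$W=V\cap F$ is ind-smooth. It has the same value group and residue field as
$K$. The henselization $W^h$ is an ind-smooth valuation ring with a local
$W$-homomorphism to $V$. This map is injective, since $W^h$ is a domain
algebraic over $W$. Thus $W^h=V\cap\operatorname{Frac}(W^h)$, and maximality
shows that $W$ is henselian. We assume that there is an element
$z\in K\ohne F$ and derive a contradiction.

\emph{Step 2: for each $c\in\bar F$ there is $a\in F$ with $v(z-a)>v(z-c)$.}
Let $m\in F$ be the mean of the conjugates of $c$ over $F$. Since $F$ and $K$
have the same value group and residue field, there is $b\in F^\times$ such that
$(z-m)/b$ is a unit with residue $1$. Put $a=m+b$. Then
\[ v(z-a)>v(a-m)\geq v(a-c). \]
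The second inequality holds because $a-m$ is the mean of the conjugates of
$a-c$, these have equal values by (V2), and non-zero integers are units. It
follows that $v(z-c)=v(a-c)<v(z-a)$. In particular $z\neq c$, so $z$ is
transcendental over $F$.

\emph{Step 3: $V\cap F(z)$ is ind-smooth.} Take finitely many non-zero elements
$P_i(z)/Q_i(z)$ of this ring, with $P_i,Q_i$ polynomials over $F$. By Step 2,
some $a\in F$ satisfies $v(z-a)>v(z-c)=v(a-c)$ for all of their finitely many
roots $c$. Write $z=a+bu$ with $b\in F^\times$ and $u\in V^\times$. If $P$ is
one of the polynomials, then
\[ P(z)=P(a)\prod_{c}\Bigl(1+\frac{b}{a-c}\,u\Bigr),\qquad
   v\Bigl(\frac{b}{a-c}\Bigr)>0, \]
where $c$ runs through the roots of $P$ with multiplicity. The product over $c$
equals $P(a+bu)/P(a)\in F[u]$, and its non-constant coefficients have positive
value. So it lies in $W[u]\cap V^\times$. Consequently $P_i(a)/Q_i(a)\in W$,
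and all $P_i(z)/Q_i(z)$ lie in the localization of the polynomial ring $W[u]$
at $W[u]\cap V^\times$. This is an ind-smooth subalgebra of $V\cap F(z)$.

Step 3 contradicts the maximality of $F$. Hence $F=K$ and $W=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use induction on the dimension of the scheme $X$. The reduced irreducible
components form an $\eh$-cover, and so do affine open sets. We may therefore
take $X=\Spec A$, where $A$ is a domain with fraction field $K$.

Let $V\supset A$ be a valuation ring of $K$. By (V1) and Proposition
\ref{prop_val}, the map to the strict henselization factors as
$A\to B\to V^{sh}$ with $B$ smooth over $k$. Now $V^{sh}$ is a filtered colimit
of \'etale $V$-algebras, and $V$ is the union of its finitely generated
$A$-subalgebras $A'$. As $B$ is finitely presented over $A$, the
$A$-homomorphism $B\to V^{sh}$ factors through an \'etale algebra $E$ over some
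$A'$. The image of $\Spec E\to\Spec A'$ is open and contains the centre of $V$.
After inverting an element of $A'\cap V^\times$, this morphism is surjective.

By (V3) we obtain finitely many triples $(A_i',E_i,B_i)$ such that every
$V\supset A$ contains some $A_i'$. Let $X_i\to X$ be a projective closure of
$\Spec A'_i\to X$, and let $X'$ be the closure of $\Spec K$ in the fibre
product of the $X_i$ over $X$. Then $X'\to X$ is proper and an isomorphism
outside a closed set $Z\subsetneq X$. Each point of $X'$ is the centre of some
$V\supset A$. If $V\supset A_i'$, then this point maps into
$\Spec A_i'\subset X_i$, because the centre of $V$ on $X_i$ is unique. Hence
the schemes $X'\times_{X_i}\Spec E_i$ form an \'etale cover of $X'$. They map
to $\Spec B_i$ over $X$, so
\[ Z\sqcup\coprod_i\Spec B_i\longrightarrow X \]
is an $\eh$-cover. Apply the induction hypothesis to $Z$.
\end{proof}

\section{Descent in the $\h$-topology}\label{sec_h}

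We treat $t=\h$ and $t=\eh$ together. By Theorem \ref{thm2}, every section of
$\Omega^p_t$ comes from a K\"ahler form on some $t$-cover with smooth source.

\begin{lemma}\label{lem_inj}
\begin{enumerate}
\item For smooth $X$, the map $\Omega^p(X)\to\Omega^p_t(X)$ is injective.
\item For every surjective morphism $S\to X$ in $\Sch$, the map
$\Omega^p_t(X)\to\Omega^p_t(S)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $\Omega^p(X)\to\Omega^p_t(S)$ is injective if $X$ is smooth and
$S\to X$ is surjective. We may take $X$ connected. A form in the kernel
vanishes on a $t$-cover $S'$ of $S$. So it vanishes in $\Omega^p_L$, where $L$
is the residue field of a closed point of the generic fibre of $S'\to X$. As
$L/k(X)$ is finite and separable, we have
$\Omega^p(X)\subset\Omega^p_{k(X)}\subset\Omega^p_L$. This proves the claim.

The case $S=X$ is (1). For (2), represent an element of the kernel by a
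K\"ahler form on a $t$-cover $Y\to X$ with $Y$ smooth, and apply the claim to
$S\times_XY\to Y$.
\end{proof}

For smooth $X$ we now regard $\Omega^p(X)$ as a subgroup of $\Omega^p_t(X)$.

\begin{lemma}[cf.\ \cite{Voe96} Proposition 3.1.3]\label{lem_dom}
Let $f:Y\to X$ be a topological epimorphism of smooth varieties with $X$
connected. Let $Y_0$ be the union of the components of $Y$ which dominate $X$.
Then $Y_0\to X$ is surjective.
\end{lemma}

\begin{proof}
Let $Z\subsetneq X$ be the closure of $f(Y\ohne Y_0)$. If the constructible set
$f(Y_0)$ is not all of $X$, it misses a closed point $x$, and $x\in Z$. Choose
a closed irreducible curve $C\subset X$ through $x$ with $C\not\subset Z$. Then
\[ f^{-1}(C\ohne\{x\})=\bigl(Y_0\cap f^{-1}(C)\bigr)\cup
   f^{-1}\bigl((C\cap Z)\ohne\{x\}\bigr) \]
is closed, since $C\cap Z$ is a finite set of closed points. But $C\ohne\{x\}$
is not closed.
\end{proof}

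\begin{lemma}\label{lem_pole}
In the situation of Lemma \ref{lem_dom}, a rational $p$-form $\alpha$ on $X$
is regular if its pull-back to $Y_0$ is regular.
\end{lemma}

\begin{proof}
As $\Omega^p_X$ is locally free and $X$ is normal, it suffices to prove
regularity at each point $\xi$ of codimension one. Let $x_1$ be a uniformizer
of $A=\Oh_{X,\xi}$, and let $x_2,\dots,x_n\in A$ lift a transcendence basis of
$k(\xi)$ over $k$. The forms $dx_1,\dots,dx_n$ generate $\Omega^1_A$ by
Nakayama's lemma. They are a basis, since this module is free of rank $n$.

The fibre of $Y_0$ over $\xi$ is non-empty by Lemma \ref{lem_dom}. Let $y$ be
one of its generic points and $B=\Oh_{Y,y}\supset A$. The maximal ideal of $B$
is minimal over $x_1\neq0$. So $B$ is a discrete valuation ring, and $x_1=us^e$
with a unit $u$, a uniformizer $s$ and $e\geq1$. The residues of
$x_2,\dots,x_n$ remain algebraically independent in $k(y)$. As before,
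$ds,dx_2,\dots,dx_n$ are therefore part of a basis of $\Omega^1_B$.

Write $\alpha=\sum a_I\,dx_I$ and suppose that some $a_I\notin A$. Then
$(x_1a_I)^{-1}\in A$. Let $J$ be the complement of $I$ and
$\eta=dx_2\wedge\dots\wedge dx_n$. In $\Omega^n_B[1/s]$ we have
\[ \pm\frac{1}{x_1a_I}\,\alpha\wedge dx_J=\frac{dx_1}{x_1}\wedge\eta
   =e\,\frac{ds}{s}\wedge\eta+\frac{du}{u}\wedge\eta . \]
The left side lies in $\Omega^n_B$ by hypothesis. The right side does not,
because $e\neq0$ in $k$. This is a contradiction.
\end{proof}

\begin{thm}[Smooth varieties]\label{thm_smooth}
If $X$ is smooth, then $\Omega^p(X)=\Omega^p_t(X)$.
\end{thm}

\begin{proof}
We may take $X$ connected. Let $\omega\in\Omega^p_t(X)$, and choose a $t$-cover
$f:Y\to X$ with $Y$ smooth and $f^*\omega\in\Omega^p(Y)$. The generic fibre of
$f$ has a point over a finite Galois extension of $k(X)$, say with group $G$.
Spreading out gives a dense open $U\subset X$, a finite \'etale Galois cover
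$q:U'\to U$ with group $G$, and an $X$-morphism $U'\to Y$.

The section $\omega|_{U'}$ is a K\"ahler form because it comes from $Y$, and it
is $G$-invariant because it comes from $X$. Since
$(q_*\Omega^p_{U'})^G=\Omega^p_U\otimes(q_*\Oh_{U'})^G=\Omega^p_U$, it equals
$q^*\alpha$ for some $\alpha\in\Omega^p(U)$. By Lemma \ref{lem_inj} we have
$\omega|_U=\alpha$.

Thus $f^*\alpha$ agrees with the regular form $f^*\omega$ on a dense open
subset of $Y_0$. By Lemma \ref{lem_pole}, $\alpha$ extends to $X$, and then
$f^*\alpha=f^*\omega$ on all of $Y_0$. As $Y_0\to X$ is surjective, Lemma
\ref{lem_inj} gives $\omega=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $X\in\Sch$, and fix a $t$-cover $g:X'\to X$ with $X'$ smooth. By Theorem
\ref{thm_smooth}, each $\omega\in\Omega^p_t(X)$ gives a compatible family
$(f^*\omega)_f$. Its member $g^*\omega$ already determines $\omega$.

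Conversely, let $(\alpha_f)_f$ be a compatible family. For every $f:Y\to X$
with $Y$ smooth, $\alpha_f$ and $\alpha_g$ have the same image in
$\Omega^p_t(Y\times_XX')$. Indeed, by compatibility they agree on any smooth
variety covering $Y\times_XX'$. For $f=g$, this shows that $\alpha_g$ descends
to a section $\omega\in\Omega^p_t(X)$. For arbitrary $f$, it then shows that
$\alpha_f$ and $f^*\omega$ agree on the $t$-cover $Y\times_XX'\to Y$, so they
are equal.

Hence $\Omega^p_t(X)$ maps isomorphically to the group of compatible families,
both for $t=\eh$ and for $t=\h$. Together with Theorem \ref{thm_smooth}, this
gives all the assertions.
\end{proof}

\end{document}
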